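# Auxetic checkerboards via discrete Cauchy–Riemann equations: a short proof with the sharp stiffness exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Düll, Engl and Kreisbeck proved that a checkerboard of stiff and soft nonlinearly elastic tiles homogenizes to a material that admits only affine conformal contractions. We give a short proof. The rotations of the stiff squares satisfy linear discrete Cauchy–Riemann equations up to small errors. Since they have unit length, one summation by parts shows that they are asymptotically constant. For growth exponent $p>2$, this improves the condition on the stiffness exponent from $\beta>2p-2$ to $\beta>p$. For $p=2$ it gives the theorem for $\beta>4$. Both thresholds are sharp.

## 1. Introduction

### Setting

We identify $\mathbb R^2$ with $\mathbb C$, so that $a\cdot b=\operatorname{Re}(\bar ab)$. The matrix with columns $a,b$ is written $(a|b)$. A complex number $a$ also stands for the matrix $(a|ia)$, so $SO(2)$ is the unit circle.

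Fix $\lambda\in(0,1)$ and put $\mu=1-\lambda$. Up to a null set, the cell $Y=[0,1)^2$ consists of the tiles
$$Y_1=(0,\lambda)^2,\quad Y_2=(0,\lambda)\times(\lambda,1),\quad Y_3=(\lambda,1)^2,\quad Y_4=(\lambda,1)\times(0,\lambda).$$
The translates of $Y_1,Y_3$ by $k\in\mathbb Z+i\mathbb Z$ are the *stiff squares*, with union $Y_{\rm stiff}$. The translates of $Y_2,Y_4$ are the *soft tiles*, with union $Y_{\rm soft}$. A *hinge* is a corner of a stiff square. Exactly two stiff squares meet at each hinge.

Let $p\ge2$ and $\beta>0$. The stiff and soft densities $V_\varepsilon,W:\mathbb R^{2\times2}\to[0,\infty]$ are Borel functions that equal $\infty$ where $\det\le0$. We assume, for some $c>0$:

* **(H1)** $V_\varepsilon=0$ on $SO(2)$, and $V_\varepsilon(A)\ge c\,\varepsilon^{-\beta}\operatorname{dist}^p(A,SO(2))$.
* **(H2)** $W(A)\ge c|A|^p-1/c$, and $W^{\rm qc}$ is polyconvex.

As in [DEK],
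$$W^{\rm qc}(A)=\inf_{\varphi\in W_0^{1,\infty}(T;\mathbb R^2)}\frac1{|T|}\int_TW(A+\nabla\varphi),$$
which does not depend on the rectangle $T$. Polyconvexity means that $W^{\rm qc}(A)=G(A,\det A)$ for a convex, lower semicontinuous $G$ with values in $[0,\infty]$.

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain. A map $u\in W^{1,p}(\Omega;\mathbb R^2)$ is *admissible* if $\det\nabla u>0$ a.e. and it satisfies the Ciarlet–Nečas condition
$$\int_\Omega\det\nabla u\le|u(\Omega)|.\tag{CN}$$
On the space $L^p_0(\Omega;\mathbb R^2)$ of maps with mean zero, define
$$I_\varepsilon(u)=\int_{\Omega\cap\varepsilon Y_{\rm stiff}}V_\varepsilon(\nabla u)+\int_{\Omega\cap\varepsilon Y_{\rm soft}}W(\nabla u)$$
for admissible $u$, and $I_\varepsilon(u)=\infty$ otherwise.

To describe the limit, let $S,R$ range over $SO(2)$ and set
$$E(S,R)=\lambda\mu\,\big(W^{\rm qc}(S|iR)+W^{\rm qc}(R|iS)\big),$$
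$$K=\{\lambda S+\mu R:\ S\cdot R\ge0\}=\{F\in\mathbb C:\ \lambda^2+\mu^2\le|F|^2\le1\},$$
$$W_{\rm hom}(F)=\min\{E(S,R):\ \lambda S+\mu R=F,\ S\cdot R\ge0\}\qquad(F\in K).$$
The two descriptions of $K$ agree because $|\lambda S+\mu R|^2=\lambda^2+\mu^2+2\lambda\mu\,S\cdot R$. The minimum is over at most two pairs. Put $I_{\rm hom}(u)=|\Omega|W_{\rm hom}(F)$ if $\nabla u$ is a constant $F\in K$, and $I_{\rm hom}(u)=\infty$ otherwise.

### Results

Let $\beta_*(p)=p$ for $p>2$, and $\beta_*(2)=4$. Limits are taken along an arbitrary sequence $\varepsilon\to0$.

**Theorem 1.** *Assume (H1) and (H2) with $p\ge2$ and $\beta>\beta_*(p)$. Then $I_\varepsilon$ $\Gamma$-converges to $I_{\rm hom}$ in the strong $L^p$ topology. Every sequence with $\sup_\varepsilon I_\varepsilon(u_\varepsilon)<\infty$ has a subsequence converging weakly in $W^{1,p}$ to an affine map with mean zero and gradient in $K$.*

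**Theorem 2.** *Let $p\ge2$ and $0<\beta\le\beta_*(p)$. There are densities satisfying (H1), (H2) and all the further assumptions on the densities in [DEK], and a sequence of bounded energy converging uniformly to a non-affine map. Both conclusions of Theorem 1 then fail.*

### Previous results and what is new

The homogenization theorem is due to Düll, Engl and Kreisbeck [DEK, Theorem 1.1], and theirs is the only proof I know. I refer to the arXiv version. It requires $\beta>2p-2$ (Remark 1.2 and Proposition 3.8 there), and leaves the optimality of this condition open. The theorem is printed with $p\ge2$, but Proposition 3.8, on which it rests, assumes $p>2$.

For $p>2$ we have $2p-2>p$, so Theorem 1 contains their result. For $p=2$, Theorems 1 and 2 show that the printed statement holds exactly when $\beta>4$. Their theorem for rigid squares [DEK, Theorem 2.5] is the special case $V_\varepsilon=\infty$ off $SO(2)$.

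The main novelty is the proof. The argument in [DEK] uses:

* a classification of the configurations of four hinged squares;
* an approximate Ciarlet–Nečas condition;
* a rigidity estimate for crosses of four squares, proved by a long geometric case analysis;
* two extension theorems and a Poincaré inequality for checkerboards;
* the Conti–Dolzmann relaxation theorem.

None of these is needed here. The idea is easiest to see for rigid squares. The boundary of each soft tile must close up, and this is a *linear* equation for the four adjacent rotations. These equations form a discrete Cauchy–Riemann system. Hence each rotation is the mean of the four nearest rotations of the same type. A unit vector that is a mean of unit vectors equals each of them. Step 2 of Section 3 is the quantitative form of this observation.

From [DEK] I keep the use of geometric rigidity on each square and of polyconvexity in the lower bound. The rotating-squares mechanism is due to Grima and Evans [GE]. Loop closure conditions are standard in kirigami kinematics [Z+], and discrete Cauchy–Riemann equations are classical [Du]. Theorem 2 builds on the known fact that slowly modulated mechanisms produce conformal maps [C+, Z+, LK]. The value $\beta_*(2)=4$ reflects the square-root law for linear checkerboards; compare [Dy, BK].

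Besides textbook facts on Sobolev and BV functions and the Brouwer degree, we use one external result, on a single square.

**Geometric rigidity** ([FJM, Theorem 3.1] for $p=2$; [CS, Section 2.4] for $1<p<\infty$; combined with Poincaré's inequality). *For a square $Q$ and $v\in W^{1,p}(Q;\mathbb R^2)$ there is a rigid motion $\ell(y)=ay+b$, $|a|=1$, such that*
$$\|v-\ell\|_{W^{1,p}(Q)}\le C\,\|\operatorname{dist}(\nabla v,SO(2))\|_{L^p(Q)}.$$
*The constant depends only on $p$ and the side length of $Q$.*

Sections 2 and 3 prove Theorem 1. Section 4 concerns only sharpness.

## 2. Preliminaries

Let $\psi$ be the continuous $1$-periodic function with $\psi(0)=0$, slope $\mu$ on $(0,\lambda)$ and slope $-\lambda$ on $(\lambda,1)$. Put $\Psi(y)=\psi(y_1)+i\psi(y_2)$. The *mechanism* with rotations $S,R$ is
$$w_{S,R}(y)=(\lambda S+\mu R)\,y+(S-R)\Psi(y).\tag{1}$$
Its gradient on $Y_1,Y_2,Y_3,Y_4$ is $S,\ (S|iR),\ R,\ (R|iS)$, respectively.

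If $W^{\rm qc}(A)<\infty$, then some competitor $A+\nabla\varphi$ has positive determinant a.e. The mean of this determinant is $\det A$, so $\det A>0$. Since $\det(S|iR)=S\cdot R$, we obtain
$$E(S,R)<\infty\quad\Longrightarrow\quad S\cdot R>0.\tag{2}$$

The next two lemmas are standard arguments (compare [B1, B2]).

**Lemma 3.** *Let $T$ be a rectangle. Suppose that the traces of $v_n\in W^{1,p}(T;\mathbb R^2)$ converge in $L^p(\partial T)$ to an affine map with gradient $A$. Then $\liminf\int_TW(\nabla v_n)\ge|T|\,W^{\rm qc}(A)$.*

*Proof.* We may assume that the integrals converge to a finite limit and, by (H2), that $v_n\rightharpoonup v$ in $W^{1,p}(T)$. Write $\mathsf m(A)=(A,\det A)$. Since $p\geq2$, we have $\mathsf m(\nabla v_n)\to\mathsf m(\nabla v)$ in distributions. Since $v$ has the given affine trace, $\int_T\mathsf m(\nabla v)=|T|\,\mathsf m(A)$.

Let $L\le G$ be affine and let $\phi\in C_c^\infty(T;[0,1])$. As $W\ge0$ and $W\ge W^{\rm qc}\ge L\circ\mathsf m$,
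$$\lim\int_TW(\nabla v_n)\ge\lim\int_T\phi\,L(\mathsf m(\nabla v_n))=\int_T\phi\,L(\mathsf m(\nabla v)).$$
When $\phi\uparrow1$, the right side tends to $|T|\,L(\mathsf m(A))$. Take the supremum over $L$. ∎

**Lemma 4.** *Let $B\supset\overline\Omega$ be an open disc, and let $f$ be holomorphic and injective near $\overline B$. Let $u_n\in C(\overline B;\mathbb R^2)$ be locally Lipschitz outside a finite set, with $\det\nabla u_n>0$ a.e. If $u_n\to f$ uniformly on $\overline B$, then $u_n$ satisfies (CN) for large $n$.*

*Proof.* The sets $f(\overline\Omega)$ and $f(\partial B)$ have positive distance. So for large $n$ and all $y\in u_n(\Omega)$, the linear homotopy gives $\deg(u_n,B,y)=\deg(f,B,y)\le1$.

The map $u_n$ sends null sets to null sets. Hence, for a.e. such $y$, every preimage is a point of differentiability with positive Jacobian. It is then isolated and has index $+1$. So a.e. $y\in u_n(\Omega)$ has exactly one preimage, and the area formula gives (CN). ∎

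## 3. Proof of Theorem 1

In Steps 1–3 we assume $I_\varepsilon(u_\varepsilon)\le C$. Constants $C$ do not depend on $\varepsilon$. By (H1), (H2) and Poincaré's inequality, we may pass to a subsequence with $u_\varepsilon\rightharpoonup u$ in $W^{1,p}(\Omega)$. The limit has mean zero.

We work with $v(y)=u_\varepsilon(\varepsilon y)/\varepsilon$ on $\Omega/\varepsilon$, and suppress its dependence on $\varepsilon$. This domain meets $O(\varepsilon^{-2})$ cells, and $\int|\nabla v|^2\le C\varepsilon^{-2}$.

### Step 1. The rigid motions almost agree at the hinges

For each stiff square $Q\subset\Omega/\varepsilon$, choose a rigid motion $\ell_Q$ by geometric rigidity, and put $\delta_Q=\|v-\ell_Q\|_{W^{1,p}(Q)}$. By (H1), $\sum_Q\delta_Q^p\le C\varepsilon^{\beta-2}$. Hölder's inequality gives
$$\sum_Q\delta_Q^2\le C\,(\varepsilon^{-2})^{1-2/p}\,(\varepsilon^{\beta-2})^{2/p}=C\varepsilon^{2\beta/p-2}\longrightarrow0.\tag{3}$$

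Let $h$ be a hinge with $B(h,2)\subset\Omega/\varepsilon$, joining the squares $Q$ and $Q'$. Its *gap* is $d_h=\ell_Q(h)-\ell_{Q'}(h)$. We claim that
$$\eta^2:=\sum_h|d_h|^2\longrightarrow0.\tag{4}$$
Write $\delta=\delta_Q+\delta_{Q'}$.

*Case $p>2$.* The map $v$ is continuous, so Morrey's inequality on $Q$ and $Q'$ gives $|d_h|\le C\delta$. Thus (3) implies (4).

*Case $p=2$.* Translate $h$ to $0$. Let $\rho_0=\frac14\min(\lambda,\mu)$ and $B_h=B(h,\rho_0)$. Let $P$ be the quarter disc $B_h\cap Q$, so that $-P=B_h\cap Q'$. If $a,a'$ are the rotations of $\ell_Q,\ell_{Q'}$, define on $P$
$$\xi(y)=v(y)-v(-y)-(a+a')y=d_h+(v-\ell_Q)(y)-(v-\ell_{Q'})(-y).$$
The second expression gives $\|\xi-d_h\|_{W^{1,2}(P)}\le\delta$. For a.e. $\rho$ and $|y|=\rho$, Cauchy–Schwarz on the circle gives
$$|v(y)-v(-y)|^2\le\pi\rho\int_{\partial B(0,\rho)}|\nabla v|^2.$$
The first expression therefore yields
$$\big\|\,\xi/|y|\,\big\|_{L^2(P)}\le C\big(1+\|\nabla v\|_{L^2(B_h)}\big).$$
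In particular, $\liminf_{\rho\to0}|\xi|=0$ on a.e. ray. On such a ray, $\sup|\xi|^2\le2\int_0^{\rho_0}|\xi||\nabla\xi|\,d\rho$. Integrating over the rays, we get $\int_P|\xi|^2\le C\int_P|\xi||\nabla\xi|/|y|$. Hence
$$|d_h|^2\le C\delta^2+C\int_P|\xi|^2\le C\delta^2+C\delta\big(1+\|\nabla v\|_{L^2(B_h)}\big).$$
The discs $B_h$ are disjoint. By (3) and Cauchy–Schwarz,
$$\eta^2\le C\varepsilon^{\beta-2}+C\varepsilon^{\beta/2-1}\varepsilon^{-1},$$
which tends to $0$ because $\beta>4$.

### Step 2. The rotations are asymptotically constant

Let $s_k$ and $r_k$ be the rotations of $\ell_{k+Y_1}$ and $\ell_{k+Y_3}$. We only use indices $k$ with $\varepsilon k$ in a fixed compact subset of $\Omega$, and we take $\varepsilon$ small.

Each side of a soft tile is a side of a stiff square $Q$. Go counterclockwise around the tile and add the increments of the corresponding $\ell_Q$ along the four sides. For $k+Y_4$ and $k+Y_2$ the results are
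$$\mu r_{k-i}+i\lambda s_{k+1}-\mu r_k-i\lambda s_k\qquad\text{and}\qquad\lambda s_k+i\mu r_k-\lambda s_{k+i}-i\mu r_{k-1}.$$
Grouping the terms by corners shows that each result is a signed sum of the four gaps at the corners of the tile.

Write $D_1,D_2$ for the forward differences in the directions $1,i$, and $D_1^-,D_2^-$ for the backward differences. We have obtained the discrete Cauchy–Riemann equations
$$D_1s=-\frac{i\mu}\lambda D_2^-r+g_1,\qquad D_2s=\frac{i\mu}\lambda D_1^-r+g_2,\qquad\sum_k|g|^2\le C\eta^2,\tag{5}$$
where $g=(g_1,g_2)$. Differences commute, so $r$ drops out of the discrete Laplacian:
$$\Delta s:=D_1^-D_1s+D_2^-D_2s=D_1^-g_1+D_2^-g_2.$$
Because $|s_k|=1$ for all $k$,
$$|Ds|_k^2\le\sum_{n\in\{\pm1,\pm i\}}|s_{k+n}-s_k|^2=-2\,s_k\cdot(\Delta s)_k.$$

Multiply by $\phi_k=\phi(\varepsilon k)$, where $\phi\in C_c^\infty(\Omega;[0,1])$, and sum by parts. Since $|D_j(\phi s)|\le\phi|D_js|+C\varepsilon$ and there are $O(\varepsilon^{-2})$ terms,
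$$\begin{aligned}\sum_k\phi|Ds|^2&\le2\sum_{k}\sum_{j=1}^2D_j(\phi s)\cdot g_j\le2\sum_k\phi|Ds||g|+C\varepsilon\sum_k|g|\\&\le\frac12\sum_k\phi|Ds|^2+C\eta^2+C\eta.\end{aligned}$$
By (4), $\sum_k\phi|Ds|^2\to0$. Using (5) again, we conclude that
$$\sum_{\varepsilon k\in\Omega'}\big(|Ds|^2+|Dr|^2\big)\longrightarrow0\qquad\text{for every }\Omega'\Subset\Omega.\tag{6}$$

For $x\in\Omega$, define $k=k_\varepsilon(x)$ by $x\in\varepsilon(k+Y)$. The step function $x\mapsto s_{k_\varepsilon(x)}$ has local total variation at most
$$C\varepsilon\sum|Ds|\le C\Big(\sum|Ds|^2\Big)^{1/2}\longrightarrow0,$$
and the same holds for $r$. By BV compactness and the connectedness of $\Omega$, there are constants $S,R\in SO(2)$ such that, along a subsequence,
$$s_{k_\varepsilon(x)}\to S,\qquad r_{k_\varepsilon(x)}\to R\qquad\text{for a.e. }x\in\Omega.\tag{7}$$

### Step 3. Compactness and the lower bound

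Fix $x$ as in (7). Write $k=k_\varepsilon(x)$ and $w=w_{S,R}$, and put $b_\varepsilon=\ell_{k+Y_1}(k)$. We claim that
$$v(k+\cdot)-b_\varepsilon\longrightarrow w\quad\text{in }L^p(\partial Y_j),\qquad j=1,\dots,4.\tag{8}$$
These boundaries consist of sides of the six stiff squares
$$Y_1,\quad Y_1+1,\quad Y_1+i,\quad Y_3,\quad Y_3-1,\quad Y_3-i,$$
which are connected through hinges. On each such square $Q$, consider the affine map $\ell_{k+Q}(k+\cdot)-b_\varepsilon-w$. Its gradient tends to $0$ by (6) and (7). For $Q=Y_1$ it vanishes at the origin. At a common hinge, two of these maps differ by a gap, which tends to $0$ by (4). So all six maps tend to $0$ uniformly. Now (8) follows from (3) and the trace inequality.

Define
$$F_\varepsilon(x)=\int_Y\nabla v(k+y)\,dy,\qquad m_\varepsilon(x)=\int_{Y_2\cup Y_4}W(\nabla v(k+y))\,dy$$
if $\varepsilon(k+Y)\subset\Omega$, and set both to zero otherwise.

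The functions $F_\varepsilon$ are the cell averages of $\nabla u_\varepsilon$, so they converge weakly to $\nabla u$ in $L^p$. By (8) and the Gauss–Green formula, they also converge a.e. to $\int_Y\nabla w=\lambda S+\mu R$. Therefore
$$\nabla u=\lambda S+\mu R.$$

By (8) and Lemma 3 on $Y_2$ and $Y_4$, we have $\liminf m_\varepsilon\ge E(S,R)$ a.e. Fatou's lemma gives
$$\liminf I_\varepsilon(u_\varepsilon)\ge\liminf\int_\Omega m_\varepsilon\ge|\Omega|\,E(S,R).$$
In particular $E(S,R)<\infty$, so $S\cdot R>0$ by (2). Thus $\nabla u\in K$, and the last right-hand side is at least $I_{\rm hom}(u)$.

This proves the compactness statement. It also proves the $\Gamma$-liminf inequality: if $u_\varepsilon\to u$ in $L^p$ and $\liminf I_\varepsilon(u_\varepsilon)<\infty$, apply Steps 1–3 to a subsequence attaining the lower limit.

### Step 4. The upper bound

Let $I_{\rm hom}(u)<\infty$. Write $\nabla u=F=\lambda S+\mu R$ with $E(S,R)=W_{\rm hom}(F)$, and let $\tau>0$. By the definition of $W^{\rm qc}$, there are $\varphi_j\in W_0^{1,\infty}(Y_j;\mathbb R^2)$, $j=2,4$, such that $U=w_{S,R}+\varphi_2+\varphi_4$ satisfies
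$$\int_{Y_2\cup Y_4}W(\nabla U)\le W_{\rm hom}(F)+\tau.$$
Here each $\varphi_j$ is extended by zero to $Y$ and then periodically.

The map $U(y)-Fy$ is periodic and Lipschitz. On the stiff squares, $\nabla U\in SO(2)$. On the soft tiles, $\det\nabla U>0$ a.e. because the energy is finite. The maps $\varepsilon U(x/\varepsilon)$ converge uniformly to $Fx$, and $F\ne0$. By Lemma 4 they are admissible for small $\varepsilon$.

Subtracting their means gives $u_\varepsilon\to u$. Since $(|\Omega|+o(1))\varepsilon^{-2}$ cells meet $\Omega$,
$$\limsup I_\varepsilon(u_\varepsilon)\le|\Omega|\big(W_{\rm hom}(F)+\tau\big).$$
As $\tau$ is arbitrary, the $\Gamma$-limsup at $u$ is at most $I_{\rm hom}(u)$. Theorem 1 is proved. ∎

## 4. Sharpness: proof of Theorem 2

Let $\theta(t)=\max(0,-\log t)$ for $t>0$, and $\theta(t)=\infty$ for $t\le0$. Take
$$W(A)=|A|^p+\theta(\det A),\qquad V_\varepsilon(A)=\varepsilon^{-\beta}\operatorname{dist}^p(A,SO(2))+\theta(\det A).$$
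Both are continuous with values in $[0,\infty]$. The function $\theta$ is convex and satisfies $\theta(tt')\le\theta(t)+\theta(t')$ for $t,t'>0$, and $W=W^{\rm qc}$ is polyconvex. So all the assumptions on the densities hold, including those of [DEK].

By monotonicity it suffices to treat $\beta=\beta_*(p)$. Means can be subtracted at the end, so we ignore them.

Choose discs with $\Omega\Subset B\Subset B'$, and a small $\kappa>0$ depending only on $\lambda$. Fix distinct $S,R\in SO(2)$ within $\kappa/2$ of $1$. The map $(s,r)\mapsto\lambda s+\mu r$ from $SO(2)^2$ to $\mathbb C$ is a local diffeomorphism at $(S,R)$, because $S\neq\pm R$. Hence, for a small fixed $\tau>0$, the non-affine map
$$f(z)=(\lambda S+\mu R)z+\tau z^2$$
is injective on $B'$ and satisfies $f'=\lambda s+\mu r$. Here $s,r:\overline{B'}\to SO(2)$ are smooth, with $|s-1|,|r-1|\le\kappa$. Define the modulated mechanism
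$$u^0_\varepsilon(z)=f(z)+\varepsilon\,(s(z)-r(z))\,\Psi(z/\varepsilon).$$
By (1),
$$\nabla u^0_\varepsilon(z)=(\nabla w_{s(z),r(z)})(z/\varepsilon)+O(\varepsilon).\tag{9}$$

### The case $p>2$, $\beta=p$

By (9), the gradients $\nabla u_\varepsilon^0$ are uniformly close to the identity, and they lie within $O(\varepsilon)$ of $SO(2)$ on the stiff squares. Also $u^0_\varepsilon\to f$ uniformly. So these maps are admissible by Lemma 4, and their energies are bounded.

### The case $p=2$, $\beta=4$

We move the stiff squares rigidly, pull them slightly apart, and reconnect them by thin spikes. From now on, squares and hinges are those of the $\varepsilon$-checkerboard near $\overline B$, and $\varepsilon$ is small.

*Opening the hinges.* For a stiff square $Q$ with centre $z_Q$, let $a_Q=s(z_Q)$ if $Q$ is of type $Y_1$, and $a_Q=r(z_Q)$ otherwise. Put
$$\ell_Q(z)=u^0_\varepsilon(z_Q)+a_Q(z-z_Q)+M\varepsilon z_Q.$$
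By (9), $\ell_Q=u_\varepsilon^0+M\varepsilon z_Q+O(\varepsilon^2)$ on $\overline Q$, with an error independent of $M$.

At a hinge $h$ joining $Q$ and $Q'$, let $n$ be the unit diagonal vector pointing into $Q$. Then $z_Q-z_{Q'}=\varepsilon n/\sqrt2$, so the half-gap is
$$d:=\tfrac12\big(\ell_Q(h)-\ell_{Q'}(h)\big)=\frac{M\varepsilon^2}{2\sqrt2}\,n+O(\varepsilon^2).$$
Fix $M$ so large that $d\neq0$ and $|\arg(d/n)|\le\pi/12$ at every hinge. We have $|d|\le C\varepsilon^2$.

Use polar coordinates $z=h+\rho\nu$, where $\nu=ne^{it}$. Let $\sigma(t)$ equal $m\pi$ for $|t-m\pi|\le\pi/4$, $m\in\mathbb Z$, and interpolate linearly in between. Then $0\le\sigma'\le2$ and $|\sigma(t)-t|\le\pi/4$. With $\rho_0=\frac14\min(\lambda,\mu)$, let $\chi$ be a Lipschitz cutoff equal to $1$ on $[0,\rho_0]$ and to $0$ on $[2\rho_0,\infty)$. Set
$$H_h=\chi(\rho/\varepsilon)\,d\,e^{i\sigma(t)},\qquad B_h=B(h,\rho_0\varepsilon).$$
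The supports of the $H_h$ do not overlap. We have $H_h=d$ on $Q\cap B_h$ and $H_h=-d$ on $Q'\cap B_h$. Moreover, $\nabla H_h=O(\varepsilon)$ both on the stiff squares and outside $B_h$.

*A Lipschitz background.* Define $q=\ell_Q-\sum_hH_h$ on each stiff square $Q$. By the choice of $d$, this extends continuously to the closed stiff phase. On each square, $q-\mathrm{id}$ is $2\kappa$-Lipschitz.

Any two points of the closed stiff phase are joined within it by a path at most $C_\lambda$ times as long as their distance. To see this, take the segment and replace each crossing of a soft tile by the shorter boundary arc. For $\kappa\le1/(8C_\lambda)$, it follows that $q-\mathrm{id}$ is $\frac14$-Lipschitz on the closed stiff phase in $\overline B$. Extend it to $\overline B$ with the same constant by Kirszbraun's theorem. We have $q=f+O(\varepsilon)$ on the stiff phase, and hence on all of $\overline B$.

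*The spikes.* Put $\gamma=\varepsilon^2$ and
$$u_\varepsilon=q+\sum_h\zeta_hH_h,\qquad\zeta_h(z)=\min\Big(1,\frac{|z-h|}{\rho_0\varepsilon}\Big)^{\gamma}.$$
These maps are continuous, locally Lipschitz away from the hinges, and converge uniformly to $f$.

Outside the discs $B_h$, we have $\nabla u_\varepsilon=\nabla q+O(\varepsilon)$, and $u_\varepsilon=\ell_Q$ on each stiff square. In this region the Jacobian is at least $\frac12$ and the energy density is bounded.

Inside $B_h$, put $b=\zeta_h\,d\,e^{i\sigma}/(\rho\nu)$. Then $|\arg b|\le\frac\pi{12}+\frac\pi4=\frac\pi3$, and
$$\partial_\rho u_\varepsilon=\nu\,(X+\gamma b),\qquad\rho^{-1}\partial_tu_\varepsilon=i\nu\,(X'+\sigma'b).$$
Here $X=\partial_\rho q/\nu$ and $X'=\partial_tq/(i\rho\nu)$ lie within $\frac14$ of $1$. In particular $X\cdot b\ge0$ and $X'\cdot b\ge0$, so
$$\det\nabla u_\varepsilon=(X+\gamma b)\cdot(X'+\sigma'b)\ge X\cdot X'\ge\tfrac7{16}.$$
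Also $|\nabla u_\varepsilon|\le C(1+|b|)$. On each stiff square $Q$ meeting $B_h$, we have $u_\varepsilon=\ell_Q\pm(\zeta_h-1)d$ in $Q\cap B_h$, so $\operatorname{dist}(\nabla u_\varepsilon,SO(2))\le\gamma|b|$ there. Since $\varepsilon^{-4}\gamma^2=1$, the energy density is at most $C(1+|b|^2)$ throughout $B_h$. Finally,
$$\int_{B_h}|b|^2=2\pi|d|^2\int_0^{\rho_0\varepsilon}\Big(\frac\rho{\rho_0\varepsilon}\Big)^{2\gamma}\frac{d\rho}\rho=\frac{\pi|d|^2}\gamma\le C\varepsilon^2.$$

There are $O(\varepsilon^{-2})$ hinges. Hence $u_\varepsilon\in W^{1,2}(\Omega;\mathbb R^2)$, it is admissible by Lemma 4, and the energies are bounded. ∎

## References

[B1] J. M. Ball, Convexity conditions and existence theorems in nonlinear elasticity, *Arch. Ration. Mech. Anal.* 63 (1977), 337–403.

[B2] J. M. Ball, Global invertibility of Sobolev functions and the interpenetration of matter, *Proc. Roy. Soc. Edinburgh A* 88 (1981), 315–328.

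[BK] L. V. Berlyand, S. M. Kozlov, Asymptotics of the homogenized moduli for the elastic chess-board composite, *Arch. Ration. Mech. Anal.* 118 (1992), 95–112.

[C+] M. Czajkowski, C. Coulais, M. van Hecke, D. Z. Rocklin, Conformal elasticity of mechanism-based metamaterials, *Nat. Commun.* 13 (2022), 211; arXiv:2103.12683.

[CS] S. Conti, B. Schweizer, Rigidity and Gamma convergence for solid-solid phase transitions with SO(2) invariance, *Comm. Pure Appl. Math.* 59 (2006), 830–868.

[DEK] W.-P. Düll, D. Engl, C. Kreisbeck, A variational perspective on auxetic metamaterials of checkerboard-type, *Arch. Ration. Mech. Anal.* 248 (2024), 46; arXiv:2303.16159.

[Du] R. J. Duffin, Basic properties of discrete analytic functions, *Duke Math. J.* 23 (1956), 335–363.

[Dy] A. M. Dykhne, Conductivity of a two-dimensional two-phase system, *Soviet Phys. JETP* 32 (1971), 63–65.

[FJM] G. Friesecke, R. D. James, S. Müller, A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity, *Comm. Pure Appl. Math.* 55 (2002), 1461–1506.

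[GE] J. N. Grima, K. E. Evans, Auxetic behavior from rotating squares, *J. Mater. Sci. Lett.* 19 (2000), 1563–1565.

[LK] X. Li, R. V. Kohn, A nonlinear homogenization-based perspective on the soft modes and effective energies of some conformal metamaterials, arXiv:2509.16907.

[Z+] Y. Zheng, I. Niloy, P. Celli, I. Tobasco, P. Plucinsky, Continuum field theory for the deformations of planar kirigami, *Phys. Rev. Lett.* 128 (2022), 208003; arXiv:2108.00336.
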